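\documentclass[preprint,eqsecnum,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\ep}{\epsilon}
\newcommand{\tr}{\operatorname{tr}}
\begin{document}

\title{Long Range Three-Body Forces in Quantum Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The leading quantum correction to Newton's law is of order $G^2\hbar$ and acts between pairs of masses. We calculate the first correction that is not additive, the three-body potential of order $G^3\hbar\,m_1m_2m_3/r^4$ produced by a graviton loop. We obtain it in closed form in momentum space, rational terms included, for arbitrary masses and momentum transfers. A triple unitarity cut determines the potential up to bubble integrals, and the equivalence principle determines their coefficients. The potential has an infrared divergence. We show by a separate calculation that this cancels against the gravitational Lamb shift of the system. The finite result is independent of the short distance completion of general relativity.
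\end{abstract}
\maketitle

\section{Introduction}

Treated as an effective field theory, general relativity predicts the quantum corrections to gravity at large distances \cite{don}. Muzinich and Vokos \cite{mv} calculated the first of these from the functional integral for two fixed sources, following Modanese \cite{mod}. They found a correction to Newton's potential of relative size $17G\hbar/20\pi r^2c^3$. Fixed sources do not obey their equations of motion, so the usual proof of gauge independence does not apply to this number. When the sources are allowed to recoil, the coefficient becomes $41/10\pi$ \cite{bdh,kk}. This value has been confirmed by on-shell methods \cite{bdv} and extended to arbitrary relative velocity \cite{dhrv,jps}.

All of these results are of order $G^2\hbar$ and are sums over pairs. Gravity is not additive, however. The Einstein-Infeld-Hoffmann (EIH) Lagrangian \cite{eih} already contains a three-body term, and classical $N$-body potentials have recently been derived from amplitudes \cite{js}. The quantum counterpart of the EIH term is of order $G^3\hbar\,m_1m_2m_3/r^4$. In a bound system it is as large as the $v^2$ correction to the $41/10\pi$ term. Studies of the quantum corrected three-body problem have used pair potentials only \cite{be}. A non-additive force between three polarizable objects is known \cite{hhy}, but it is proportional to their tidal polarizabilities and decays much faster. To our knowledge the term that depends only on the masses has not been calculated. We calculate it here.

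A direct evaluation would require a one-loop six-point amplitude and the subtraction of iterated two-body forces. We avoid both. The Feynman diagrams are used only to restrict the denominators of the answer. The part with three loop propagators is then a product of Compton amplitudes. The rest is fixed by two limits in which one body is far from the other two. The tools are standard: worldline effective theory \cite{gr,mps}, expansion by regions \cite{bs}, two-particle cuts for long range forces \cite{fs,bdv}, and the construction of loop amplitudes from cuts and factorization limits \cite{bddk}. The treatment of the infrared divergence follows that of the Lamb shift and of the static potential in QCD \cite{adm,bpsv}.

Section II sets up the calculation, derives the potential, and ends with checks and limitations. Section III compares the result with gauge theory. The algebra is collected in an appendix.

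\section{Formulation}

\subsection{Slowly Moving Sources}

We set $\hbar=c=1$ and work in $d=3+\ep$ space dimensions, with all tensor indices continued. Define
\begin{equation}
K=16\pi G,\qquad \eta=\frac{d-2}{d-1},
\end{equation}
so that Newton's potential in momentum space is $V=-K\eta\,m_1m_2/2\vec q^{\,2}$. The Euclidean action is
\begin{equation}
S=-\frac1K\int\!\sqrt g\,R+\sum_a m_a\int ds_a .
\end{equation}
Unlike Ref.~\cite{mv}, we integrate over the worldlines as well as the metric. We expand about a classical solution in harmonic coordinates, using a background covariant gauge. The term of order $\hbar$ is the one-loop determinant, which is gauge independent on a solution \cite{dw}.

Let $\ell=(\xi,\vec k)$ be the loop momentum and put $\omega^2=-\xi^2$. The loop contains gravitons and ghosts, with denominators $D=\xi^2+\vec k^2$, and worldline displacements, with propagators $1/m_a\xi^2$. For small velocities three regions contribute.
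\begin{itemize}
\item The potential region, $\xi\sim v/r$ and $k\sim1/r$, gives the ordinary quantum mechanics of the classical Lagrangian.
\item The soft region, $\xi\sim k\sim1/r$, gives a local correction to that Lagrangian. Here negative powers of $\xi^2$ are defined by analytic continuation in the exponent.
\item The ultrasoft region, $\xi\sim k\sim v/r$, is treated in Sec.~II\,D.
\end{itemize}

Each connected piece of worldline in a diagram supplies one power of mass. Through next-to-leading order in the terms proportional to $\hbar$, therefore,
\begin{equation}
L=L_{\rm EIH}-\sum_{a<b}V_2(a,b)-\frac16\sum_{a,b,c}V_3(a,b,c).
\label{lag}
\end{equation}
Here $V_2\propto G^2m_am_b$ has at most two time derivatives and $V_3\propto G^3m_am_bm_c$ has none. Terms with a repeated label are coincidence limits of $V_3$ in $d$ dimensions. We discard contact terms, which are supported where two different bodies touch.

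The only amplitude we need is that for graviton scattering from one heavy mass. For a polarization $e_{\mu\nu}=\varepsilon_\mu\varepsilon_\nu$, with $F_{\mu\nu}=\ell_\mu\varepsilon_\nu-\ell_\nu\varepsilon_\mu$, it is proportional in any dimension to $(n\cdot F\cdot F'\cdot n)^2/\omega^2x$ \cite{compton}. Here $n$ is the velocity of the source and $x$ is the squared momentum transfer. In the rest frame, with spatial polarizations, the amplitude is that of a potential added to $D$,
\begin{equation}
U=-\frac{Km\,\omega^2}{x}\,e^*_{ij}e'_{ij}.
\label{comp}
\end{equation}
The normalization is fixed by the refractive index of the Newtonian field. The sum over polarizations is the transverse traceless projector $\Pi$.

Integrals with two massless propagators reduce to averages over the cut:
\begin{equation}
\int_\ell\frac{f}{DD'}=I(x)\,\langle f\rangle,\qquad
I(x)=\frac1{16\pi^2}\Big(-\frac2\ep+L_0-\ln x\Big)+O(\ep).
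\end{equation}
Here $\int_\ell=\int d^{d+1}\ell/(2\pi)^{d+1}$, $L_0=2-\gamma_E+\ln4\pi$, and exactly $I\propto x^{\ep/2}$. On the cut, the part of $\ell$ orthogonal to $q$ is $i\sqrt x/2$ times a unit vector in $d$ dimensions. The average is over that vector. If $u$ is its time component, then $4\omega^2=xu^2$. For integers $n$ of either sign, the moments $M_n=\langle u^{2n}\rangle$ obey
\begin{equation}
M_0=1,\qquad M_{n+1}=\frac{2n+1}{2n+d}\,M_n ,
\label{mom}
\end{equation}
as one verifies with a Feynman parameter. We write $T_n=\langle u^{2n}\tr\Pi\Pi'\rangle$.

The second order term of $\frac12{\rm Tr}\ln(D+U)$ now gives the pair potential in momentum space,
\begin{equation}
\tilde V_2=-\frac{K^2m_1m_2}{32}\sqrt{(1-v_1^2)(1-v_2^2)}\,
\big(w_0+w_1v_{12}^2\big)\,
I\big(x-(\vec q\cdot\vec v_1)(\vec q\cdot\vec v_2)\big),
\label{v2}
\end{equation}
with $w_0=T_2$. We need $w_0$ and $w_1$ through order $\ep$, and we derive them in the appendix. At $\ep=0$ they are $82/5$ and $772/15$, so that
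\begin{equation}
V_2=-\frac{G^2m_1m_2}{\pi r^3}\left[\frac{41}{10}
\Big(1-\frac{v_1^2+v_2^2-\vec v_1\cdot\vec v_2
+3(\hat r\cdot\vec v_1)(\hat r\cdot\vec v_2)}2\Big)
+\frac{193}{15}v_{12}^2\right].
\label{v2r}
\end{equation}
Both coefficients are known. They agree with the low velocity expansion of Eq.~(4.6) of Ref.~\cite{jps}.

The cut determines $V_2$ only for uniform motion, where $\vec q\cdot\vec v_{12}=0$. The diagrams may therefore differ from Eq.~(\ref{v2}) by terms $(\vec q\cdot\vec v_{12})(\vec q\cdot\vec v_a)I(x)/x$. After an integration by parts these are proportional to accelerations. We eliminate them with Newton's equations, which adds to $V_3$ terms of the form
\begin{equation}
\frac{\vec q_a\cdot\vec q_b}{x_ax_b}\,I(x_a).
\label{acc}
\end{equation}
The choice of Eq.~(\ref{v2}), together with the harmonic form of $L_{\rm EIH}$, thus fixes the coordinates in which $V_3$ is expressed.

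\subsection{The Triple Cut}

Let $\vec q_1+\vec q_2+\vec q_3=0$ and write
\begin{equation}
V_3=\int\frac{d^dq_1\,d^dq_2}{(2\pi)^{2d}}\,
e^{i\sum_a\vec q_a\cdot\vec r_a}\,\tilde V_3,\qquad
\tilde V_3=\frac{K^3m_1m_2m_3}{64X}\,W .
\label{defW}
\end{equation}
The invariants are $x_a=\vec q_a^{\,2}$ and
\begin{equation}
s=\tfrac12(x_1+x_2+x_3),\quad A_a=s-x_a,\quad
X=x_1x_2x_3,\quad \Delta=x_1x_2-A_3^2 .
\end{equation}
Thus $A_3=-\vec q_1\cdot\vec q_2$, and $\Delta=|\vec q_1\times\vec q_2|^2$ is symmetric in the three labels.

In a diagram for $V_3$ the sources are at rest and each appears once. The loop therefore has at most three massless propagators $D_a=\xi^2+\vec k_a^2$, with $\vec q_3=\vec k_1-\vec k_2$ and cyclically. The only other denominators are powers of $\xi^2$ and the $x_a$ of the trees attached to the loop. The Coulomb field of source $a$ gives at most one factor $1/x_a$. A second factor $1/x_3$ arises only if the fields of sources 1 and 2 join before they enter the loop. In that case the loop is a bubble in the $x_3$ channel.

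Every numerator is a polynomial in $\xi^2$ and the six products $\vec k_a\cdot\vec k_b$. These products are linear in $\xi^2$, the $D_a$ and the $x_a$. We can therefore split a numerator into its value at $D_1=D_2=D_3=0$ and terms that cancel a propagator, without dividing by $\Delta$.

The first part is the triple cut. Each of its corners involves one source at rest, which solves the equations of motion by itself. The Ward identities then reduce the cut to three factors of Eq.~(\ref{comp}), summed over physical polarizations. On the cut,
\begin{equation}
\tr\Pi_1\Pi_2\Pi_3=\sum_{k=0}^6\frac{t_k}{(4\omega^2)^k},
\label{tk}
\end{equation}
where the $t_k$ are polynomials in $s$, $\Delta$ and $X$, listed in Eq.~(\ref{tlist}). The third order term of $\frac12{\rm Tr}\ln(D+U)$ has weight $1/6$ and six equal orderings. Hence
\begin{equation}
W=-\sum_{k=0}^6t_kJ_{3-k}+\sum_{a=1}^3{\cal P}(A_a,\Delta,x_a)\,I(x_a),
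\qquad J_n=\int_\ell\frac{(4\omega^2)^n}{D_1D_2D_3}.
\label{W}
\end{equation}

The second sum contains all the bubbles, and tadpoles vanish. By the counting above, the coefficient of $I(x_3)$ in $\tilde V_3$ has at most simple poles in $x_1$ and $x_2$. This is also true of the terms in Eq.~(\ref{acc}). The coefficient is symmetric in $x_1$ and $x_2$, and $x_1+x_2=2A_3+x_3$, $x_1x_2=A_3^2+\Delta$. It follows that ${\cal P}(A,\Delta,x)$ is a finite sum of monomials
\begin{equation}
A^m\Delta^l\,x^{2-m-2l},\qquad m,l\ge0 .
\label{mono}
\end{equation}
Equation (\ref{W}) holds in $d$ dimensions, so there is no further rational term to be found.

\subsection{Hierarchical Limits}

We determine ${\cal P}$ from two properties of a close pair in the field of a distant body.

\medskip\noindent{\it Loop momenta of order the inverse large distance.}
Let bodies 1 and 2 have separation $\vec r$ and reduced mass $\mu$. Let body 3 be at rest at a distance $R\gg r$. Put $x=x_3$ and $A=A_3$. Loop momenta of order $1/R$ produce the terms of $W$ proportional to $I(x)$. For such momenta the pair is a single object described by multipole moments \cite{gr,ross}. In Fermi coordinates about its center of mass, the internal Hamiltonian is
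\begin{equation}
H=\frac{\vec p^{\,2}}{2\mu}+V(r)+\frac\mu2{\cal E}_{ij}r^ir^j+\dots,
\label{fermi}
\end{equation}
where ${\cal E}_{ij}$ is the tidal field. The internal energy adds to the mass of the object.

Classify internal operators by the number $j$ of factors of $r$ and the number $k$ of time derivatives. Both $\mu v^2$ and $V$ count as $j=k=2$. No internal operator has $j<2$, so the leading part of $V_3$ in this region has $j=k=2$.

Apart from total time derivatives, such terms have two sources. One is the monopole coupling of the internal energy. The other is the response to two tidal fields. A response is a Poisson bracket of two multipoles and removes two factors of $r$, so only two mass quadrupoles can reach $j=2$. The angular momentum is conserved in the Fermi frame. It contributes linearly with $k=1$ and quadratically with $j=4$.

To find the response, write the fluctuating tidal field as ${\cal E}=-\ddot h/2$ and substitute $\vec r\to(1+h)^{1/2}\vec r$ in the Lagrangian. The tidal coupling cancels at first order in $h$. What remains of it multiplies $r^ir^j$ or the angular momentum and can be dropped here. The Hamiltonian becomes
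\begin{equation}
\frac{\vec p\cdot(1+h)^{-1}\vec p}{2\mu}
+V\Big(\sqrt{\vec r\cdot(1+h)\vec r}\,\Big).
\end{equation}
Define the stress $\sigma^{ij}=-r^i\partial_jV$. The virial theorem gives $\mu v^iv^j\simeq-\sigma^{ij}$, where $\simeq$ denotes equality up to a total time derivative. The term linear in $h$ therefore has no mean value, and its iteration has $k\ge4$. With a bar for the vacuum average, the quadratic terms give
\begin{align}
V_{\rm tid}&=\overline{(h^2)_{ij}}\Big(\frac\mu2v^iv^j+\frac18\sigma^{ij}\Big)
+\frac18\overline{h_{ij}h_{kl}}\;r^jr^l\partial_i\partial_kV\nonumber\\
&\simeq-\frac38\overline{(h^2)_{ij}}\,\sigma^{ij}
+\frac18\overline{h_{ij}h_{kl}}\;r^jr^l\partial_i\partial_kV .
\end{align}

Now transform $\vec r$ to a momentum $\vec q_1=|\vec q_1|\hat p$. Then $\sigma^{ij}\to(\delta^{ij}-2\hat p^i\hat p^j)V$. For traceless $h$, the last structure becomes $[\tr h^2-6\hat ph^2\hat p+8(\hat ph\hat p)^2]V$. The two terms combine to
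\begin{equation}
\tilde V_{\rm tid}\simeq V\Big[\overline{(\hat ph\hat p)^2}-\tfrac14\overline{\tr h^2}\Big].
\end{equation}
The graviton propagator is $2K\Pi/D$. The part of the correlator linear in $m_3$ is fixed by its two-graviton cut. From Eq.~(\ref{comp}),
\begin{equation}
\overline{h_{ij}h_{kl}}=\tfrac12K^2m_3\,I(x)\,\langle u^2(\Pi\Pi')_{ij,kl}\rangle .
\end{equation}
Let $\zeta$ be the squared sine of the angle between $\vec q_1$ and $\vec q_3$, and define
\begin{equation}
Y=\langle u^2\,(\hat p\hat p|\Pi\Pi'|\hat p\hat p)\rangle=Y_0+Y_1\zeta+Y_2\zeta^2 .
\end{equation}
Then $\tilde V_{\rm tid}\simeq\frac12K^2m_3I(x)V\,(Y-T_1/4)$.

The same terms must follow from Eq.~(\ref{lag}). With $C=-K^2m_3I(x)/32$, this requires
\begin{equation}
C\Big(w_1-\frac{w_0}2\Big)\mu v^2+\tilde V_3
\simeq Cw_0\Big(\frac{\mu v^2}2+V\Big)+\tilde V_{\rm tid}.
\end{equation}
Since $\mu v^2\simeq-(d-2)V$, the coefficient of $I(x)$ in $W$ must behave as
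\begin{equation}
\eta Ax\big[(3-d)w_0+(d-2)w_1+4T_1-16Y\big]+O(x^2).
\label{lim1}
\end{equation}

We compare this with Eq.~(\ref{W}). On the $x_3$ cut, $D_3=A+i\sqrt\Delta\,u'$, where $u'$ is a second component of the unit vector. The coefficient of $I(x)$ in this region is therefore ${\cal P}-F$, with
\begin{equation}
F=\sum_kt_k\,x^{3-k}\Big\langle\frac{u^{6-2k}}{A+i\sqrt\Delta\,u'}\Big\rangle .
\label{F}
\end{equation}
Expand $F$ at large $A$ with $\Delta$ and $x$ fixed. Write $F=F_++F_-$, where $F_+$ contains the non-negative powers of $A$.

In our limit $\Delta\to Ax\zeta$, so the monomial (\ref{mono}) is of order $x^{2-m-l}$. Each $t_k$ contains only terms $A^m\Delta^l$ with $m+2l\le4$. It follows that $F_-=O(x)$, and that its only leading term is $\Delta^2/Ax$. Monomials of equal order carry different powers of $\zeta$ and cannot cancel one another. Equation (\ref{lim1}) thus forces
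\begin{equation}
{\cal P}=F_++\alpha x^2+\beta Ax+\gamma\Delta ,
\label{P}
\end{equation}
\begin{equation}
\beta=\eta\big[(3-d)w_0+(d-2)w_1+4T_1-16Y_0\big],\qquad
\gamma=-16\eta Y_1 .
\label{bg}
\end{equation}
It also requires the coefficient of $\Delta^2/Ax$ in $F_-$ to equal $16\eta Y_2$. No constant is left to adjust for this. The appendix shows that it holds.

\medskip\noindent{\it Loop momenta of order the inverse small distance.}
Now let $q_1\to0$, so that body 1 is the distant one. The pole $1/x_1$ of $\tilde V_3$ describes the pair 2, 3 in the uniform potential $\phi=-K\eta m_1/2x_1$. The terms (\ref{acc}) are less singular. A uniform potential multiplies energies by $1+\phi$ and lengths by $1-\phi/(d-2)$. The static part of $V_2$ varies as $r^{3-2d}$, so it is multiplied by $1+\phi(3d-5)/(d-2)$. With $x_2=x_3=x$,
\begin{equation}
W\to\frac{3d-5}{d-1}\,w_0\,x^2I(x).
\label{lim2}
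\end{equation}

To impose this condition, take the momenta collinear. At $\Delta=0$ the triangles reduce by partial fractions to $J_n=M_n\sum_ax_a^nI(x_a)/A_a$; see Eq.~(\ref{rec}). Also $F_-=T_3x^3/A$, because at $A=\Delta=0$ two of the three projectors coincide. Therefore
\begin{equation}
W\big|_{\Delta=0}=\sum_a\Big(\alpha x_a^2+\beta A_ax_a-T_3\frac{x_a^3}{A_a}\Big)I(x_a).
\end{equation}
Here $A_3=-q_1q_2$ and $A_2=q_1(q_1+q_2)$. As $q_1\to0$ the two poles cancel, leaving $W\to[2\alpha+(d+4)T_3]x^2I(x)$. Hence
\begin{equation}
\alpha=\frac12\Big[\frac{3d-5}{d-1}\,w_0-(d+4)T_3\Big].
\label{al}
\end{equation}
Equations (\ref{W}), (\ref{P}), (\ref{bg}) and (\ref{al}) determine the soft contribution to $V_3$ for any $d$.

\subsection{Ultrasoft Gravitons and the Finite Potential}

The triangles $J_n$ reduce to $J_0$ and bubbles. Since $J_0$ is finite,
\begin{equation}
W=-{\cal C}J_0+\sum_aB_a(\ep)I(x_a)+O(\ep).
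\label{red}
\end{equation}
The appendix gives
\begin{equation}
\sum_aB_a(0)=\frac{164}5(s^2+\Delta)-\frac{704}{15}\Delta+\frac{128}5\frac{s\Delta^2}X .
\label{pole}
\end{equation}
Because $s^2+\Delta=x_1x_2+x_2x_3+x_3x_1$, the first term is a contact term. The other two are long range divergences, which no counterterm can remove.

They must cancel against the ultrasoft region. An ultrasoft graviton couples to the whole system through $\frac12{\cal E}_{ij}Q_{ij}$, where $Q_{ij}$ is the traceless quadrupole moment. Let $|0\rangle$ be a stationary state of the Newtonian Hamiltonian. Put $\omega_n=E_n-E_0$ and $|Q_n|^2=\sum_{ij}|\langle n|Q_{ij}|0\rangle|^2$. Second order perturbation theory gives the level shift
\begin{align}
\delta E_{\rm us}&=-\frac K{16}\,\frac{(d+1)(d-2)}{(d-1)(d+2)}\,
{\rm Re}\sum_n\int\frac{d^dk}{(2\pi)^d}\frac{k^3|Q_n|^2}{k+\omega_n}\nonumber\\
&=\frac G{10\pi}\sum_n|Q_n|^2\omega_n^5
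\Big(-\frac2\ep+L_0-\frac{11}{10}-\ln4\omega_n^2\Big).
\label{us}
\end{align}
To leading order in $\hbar$, the sum $\sum_n|Q_n|^2\omega_n^5$ is half the expectation value of the Poisson bracket $\{\ddot Q_{ij},\dddot Q_{ij}\}$. Up to contact terms and total derivatives, this bracket is a three-body potential, Eq.~(\ref{pb}). All of Eq.~(\ref{us}) except the logarithm can therefore be included in $W$. It adds $B_{\rm us}(-2/\ep+L_0)/16\pi^2$, with
\begin{equation}
B_{\rm us}=\frac{128}5\eta^2\Big(1+\frac{11\ep}{20}\Big)
\Big[\Big(10-\frac8d\Big)\Delta-\frac{4s\Delta^2}X\Big].
\label{Bus}
\end{equation}
At $\ep=0$ this is $\frac{704}{15}\Delta-\frac{128}5s\Delta^2/X$. It cancels both long range terms of Eq.~(\ref{pole}).

We can now set $d=3$. Introduce an arbitrary scale $\lambda$, drop contact terms, and restore $\hbar$ and $c$. The three-body potential is
\begin{equation}
\boxed{\;\tilde V_3=\frac{4\pi G^3\hbar}{c^5}\,\frac{m_1m_2m_3}{x_1x_2x_3}
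\Big[-{\cal C}\,\Phi-\sum_{a=1}^3B(A_a,x_a)\ln\frac{x_a}{\lambda^2}+{\cal R}\Big]\;}
\label{main}
\end{equation}
Here $\Phi=16\pi^2J_0$ is the massless triangle function \cite{dt},
\begin{equation}
\Phi=\frac1{\sqrt\Delta}\sum_{a=1}^3{\rm Cl}_2(2\theta_a),\qquad
{\rm Cl}_2(\theta)=\sum_{n\ge1}\frac{\sin n\theta}{n^2},
\end{equation}
and the $\theta_a$ are the interior angles of the triangle formed by the $\vec q_a$. With $\rho=X/\Delta$, the rational functions are
\begin{align}
{\cal C}={}&6X+24s\Delta-8s^3+6s^2\rho-3s\rho^2+\tfrac58\rho^3,\label{C}\\[4pt]
B(A,x)={}&\frac{5x^3A^5}{8\Delta^3}-\frac{x^2A^3(9A+4x)}{3\Delta^2}
+\frac{xA(48A^2+56xA+19x^2)}{8\Delta}\nonumber\\
&-8A^2+\frac{196}{15}xA-\frac{304}{15}\Delta+\frac{157}5x^2\nonumber\\
&+\frac4X\Big(x^4A-4x^3\Delta-8x^2A\Delta+8x\Delta^2+\frac{32}5A\Delta^2\Big),\label{B}\\[4pt]
{\cal R}={}&\frac{976}{25}\Delta+\frac{8s^3\Delta}X-\frac{4168}{75}\frac{s\Delta^2}X
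+\frac5{12}\rho^2-\frac{11}6s\rho .\label{R}
\end{align}
The energy of a state is shifted by the expectation value of the potentials in Eq.~(\ref{lag}) and by the Bethe logarithm
\begin{equation}
\delta E_{\rm B}=-\frac G{10\pi}\sum_n|Q_n|^2\omega_n^5\ln\frac{4\omega_n^2}{\lambda^2}.
\label{bethe}
\end{equation}
The scale $\lambda$ cancels in the sum.

Several comments on this result are in order.
\begin{itemize}
\item The calculation is overdetermined. The ultrasoft region was not used to fix ${\cal P}$, so the cancellation between Eqs.~(\ref{pole}) and (\ref{Bus}) is an independent test. The coefficient of $\Delta$ in it depends on all of $\alpha$, $\beta$ and $\gamma$. The relation between $F_-$ and $Y_2$ is a second test. A third is that Eq.~(\ref{lim2}) must also hold for non-collinear momenta. The appendix verifies the last two through order $\ep$.

\item The force is not additive in any coordinates. At this order a redefinition of positions changes $V_3$ by products of two-body functions, as in Eq.~(\ref{acc}). It cannot remove the term ${\cal C}\Phi$.

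\item No unknown coupling enters. Curvature squared counterterms and worldline Ricci couplings can be removed with the field equations and leave only contact terms. Tidal couplings first contribute at order $r^{-6}$.

\item The poles of Eqs.~(\ref{C})--(\ref{R}) at $\Delta=0$ cancel in Eq.~(\ref{main}), since Eq.~(\ref{W}) has none. In position space $V_3$ scales as $r^{-4}$, times at most one logarithm. For a close pair and a distant body it tends to $+82G^3\hbar\,m_1m_2m_3/5\pi c^5r^3R$.

\item The result applies to slow, spinless bodies, with the graviton as the only massless field. The separations must be large compared with the Schwarzschild radii, the Compton wavelengths and the Planck length. We have not found a closed form for the Fourier transform of Eq.~(\ref{main}) at general positions. The terms $m_a^2m_b$ of Eq.~(\ref{lag}) are its integrals over one momentum transfer, and we have not evaluated them.
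\end{itemize}

\section{Relation to Gauge Theory and Discussion}

Muzinich and Vokos cautioned that corrections beyond their order would depend on higher derivative counterterms \cite{mv}. That difficulty is tied to further powers of $\hbar$. The term found here has one more power of $G$ but still only one quantum loop, and it is as universal as the coefficient $41/10\pi$.

The new difficulty at order $G^3\hbar$ is in the infrared. The static quark potential meets the same obstacle at three loops, as Appelquist, Dine and Muzinich discovered \cite{adm}. There a long wavelength gluon takes a color singlet to an octet, and the divergence is cut off by the energy difference \cite{bpsv}. In gravity the corresponding transitions are between orbital states. The cutoff is the orbital frequency, so Eqs.~(\ref{main}) and (\ref{bethe}) together contain a term $G^3\hbar\,m_1m_2m_3\,r^{-4}\ln(c/v)$. At this order the energy can no longer be given by a potential alone. Related uses of the Lamb shift in gravity concern the classical tail effect \cite{porto} and the levels of a rigid rotor \cite{bkw}.

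QCD also has perturbative three-body forces \cite{bgv}. What is special to gravity is that every form of energy couples in the same way, including the binding energy and the quantum correction itself. This is why two limits were enough to fix all the bubble coefficients from two-body information.

\appendix
\section{}

This appendix contains the algebra used in Sec.~II. Expansions are given through first order in $\ep$. We write $\nu=d-1$, $y=1/u^2$, and $N_g=(d+1)(d-2)/2$ for the number of graviton polarizations. Equation (\ref{mom}) gives
\begin{gather}
M_1=\tfrac13-\tfrac\ep9,\qquad M_2=\tfrac15-\tfrac{8\ep}{75},\qquad
M_3=\tfrac17-\tfrac{71\ep}{735},\nonumber\\
M_{-1}=-1-\ep,\qquad M_{-2}=-\tfrac13,\qquad M_{-3}=-\tfrac15+\tfrac\ep{15}.
\end{gather}

\medskip\noindent{\it Two-graviton cut.}
Choose polarizations orthogonal to both cut momenta. Let $n_\perp$ be the projection of the source velocity on this $\nu$-dimensional space, so that $n_\perp^2=1-u^2$. The Compton amplitude is $U=-Km\,{\cal M}/4$, where ${\cal M}$ is $u^2(1+2y\,n_\perp n_\perp)^{\otimes2}$ restricted to traceless symmetric tensors.

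Under the rotations that fix $n_\perp$, these tensors split into a tensor, a vector and a scalar block. The dimensions are $N_g-\nu$, $\nu-1$ and $1$, and the eigenvalues of ${\cal M}$ are
\begin{equation}
f_T=u^2,\qquad f_V=2-u^2,\qquad f_S=u^2+4\eta(y-1).
\end{equation}
Summing their squares,
\begin{equation}
u^4\tr\Pi\Pi'=\tr{\cal M}^2=N_gu^4+4\eta(d+1)(1-u^2)+16\eta^2(1-y)^2 .
\end{equation}
Therefore
\begin{equation}
T_1=-\frac{262}{15}-\frac{2273\ep}{90},\quad
w_0=T_2=\frac{82}5+\frac{10729\ep}{450},\quad
T_3=-\frac{326}{35}-\frac{104243\ep}{7350}.
\end{equation}

For moving sources, $w_0$ is replaced by $\langle\tr{\cal M}(n_1){\cal M}(n_2)\rangle$. The Euclidean angle between the velocities satisfies $\vartheta^2=-v_{12}^2$ to the order needed. Thus $w_1=\langle|\nabla{\cal M}|^2\rangle/2\nu$, where the gradient is taken with respect to the unit vector $n$.

A change of $u$ changes the eigenvalues. A rotation of $n_\perp$ mixes neighboring blocks. The summed squares of the generators are $2\nu$ between the scalar and vector blocks, and $2(N_g-\nu)$ between the vector and tensor blocks. Hence
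\begin{align}
|\nabla{\cal M}|^2&=4u^2(1-u^2)\big[N_g-1+(1-4\eta y^2)^2\big]\nonumber\\
&\quad+\frac4{1-u^2}\big[\nu(f_S-f_V)^2+(N_g-\nu)(f_V-f_T)^2\big]\nonumber\\
&=(1-u^2)\big[4N_gu^2+16N_g-32\eta(2\nu+1)y+64\nu\eta^2y^2+64\eta^2y^3\big].
\end{align}
Using $\langle(1-u^2)u^{2n}\rangle=\nu M_{n+1}/(2n+1)$,
\begin{align}
w_1&=\tfrac23N_gM_2+8N_gM_1+16\eta(2\nu+1)
-\tfrac{32}3\nu\eta^2M_{-1}-\tfrac{32}5\eta^2M_{-2}\nonumber\\
&=\frac{772}{15}+\frac{4121\ep}{75}.
\end{align}

The same blocks give $Y$. The scattering angle has cosine $c_0=1-2y$. Let $l$ and $l'$ be the components of $\hat p$ along the two polarization vectors in the scattering plane, and let $b$ be its component normal to that plane:
\begin{equation}
l,\,l'=\sqrt{(1-y)(1-\zeta)}\mp\sqrt{y\zeta}\,\cos\varphi,\qquad
b^2=\zeta\sin^2\varphi .
\end{equation}
Then
\begin{equation}
(\hat p\hat p|\Pi\Pi'|\hat p\hat p)=\frac{\nu-2}{\nu-1}b^4+2c_0ll'b^2
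+\eta\,yf_S\Big(l^2-\frac{b^2}{\nu-1}\Big)\Big(l'^2-\frac{b^2}{\nu-1}\Big).
\end{equation}
The azimuthal averages are $\langle\cos^2\varphi\rangle=1/\nu$ and $\langle\cos^4\varphi\rangle=3/\nu(\nu+2)$. We obtain
\begin{equation}
Y_0=-\frac{68}{15}-\frac{331\ep}{45},\qquad
Y_1=\frac{88}{15}+\frac{538\ep}{45},\qquad
Y_2=-\frac{16}5-\frac{17\ep}3 .
\end{equation}
The average of $Y$ over $\hat p$ equals $2T_1/d(d+2)$, as it must. Equations (\ref{bg}) and (\ref{al}) become
\begin{equation}
\alpha=49+\frac{14803\ep}{180},\qquad
\beta=\frac{406}{15}+\frac{10031\ep}{150},\qquad
\gamma=-\frac{704}{15}-\frac{1072\ep}9 .
\end{equation}

\medskip\noindent{\it Three-graviton cut.}
With $P_a=1-\vec k_a\vec k_a/\omega^2$, the projector is
\begin{equation}
\Pi_{ij,kl}=\tfrac12(P_{ik}P_{jl}+P_{il}P_{jk})-\tfrac1\nu P_{ij}P_{kl}.
\end{equation}
Expanding in the trace terms,
\begin{align}
\tr\Pi_1\Pi_2\Pi_3={}&\tfrac12\big[(\tr P_1P_2P_3)^2+\tr(P_1P_2P_3)^2\big]
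-\frac1\nu\sum_{\rm cyc}\tr P_1P_2P_3P_1P_3P_2\nonumber\\
&+\frac1{\nu^2}\sum_{\rm cyc}\tr P_1P_2\,\tr P_1P_3P_2P_3
-\frac1{\nu^3}\prod_{\rm cyc}\tr P_1P_2 .
\end{align}
The cosines between the $\vec k_a$ are $c_a=1-x_a/2\omega^2$. Put $z_2=\sum c_a^2$, $z_3=c_1c_2c_3$ and $z_4=\sum_{a<b}c_a^2c_b^2$. The four terms are, exactly in $\ep$,
\begin{align}
&\tfrac12\big[(\ep+z_2-z_3)^2+\ep+(z_2-z_3)^2-2z_3\big]\nonumber\\
&-\nu^{-1}\big[3\ep+z_2-6z_3+3z_3^2+2z_2^2-4z_2z_3\big]\nonumber\\
&+\nu^{-2}\big[(3\ep+3+z_2)(\ep+z_2-2z_3)+(1+\ep)z_4+3z_3^2\big]\nonumber\\
&-\nu^{-3}\big[(1+\ep)^3+(1+\ep)^2z_2+(1+\ep)z_4+z_3^2\big].
\end{align}
In units with $4\omega^2=1$, and with $g=1-2s$,
\begin{equation}
z_2=1+2g^2-8\Delta,\quad z_3=g^2+4\Delta-8X,\quad
z_4=(g^2+2g+4\Delta)^2-2(1+2g)z_3 .
\end{equation}
Collecting terms of equal degree in the $x_a$,
\begin{align}
t_0&=2+\tfrac52\ep,\qquad t_1=-(8+6\ep)s,\qquad
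t_2=(12+10\ep)s^2-(12+34\ep)\Delta,\nonumber\\
t_3&=-8(1+\ep)s(s^2-3\Delta)+(12+32\ep)X,\nonumber\\
t_4&=4(1+\ep)(s^2-3\Delta)^2-(32+24\ep)sX,\nonumber\\
t_5&=\big[(24+20\ep)s^2-(40+44\ep)\Delta\big]X,\qquad
t_6=(8+12\ep)X^2 .
\label{tlist}
\end{align}

\medskip\noindent{\it Bubble coefficients.}
In Eq.~(\ref{F}), substitute $s=A+x$ and $X=x(A^2+\Delta)$, and use
\begin{equation}
\Big\langle\frac{u^{2n}}{A+i\sqrt\Delta\,u'}\Big\rangle
=\frac{M_n}A-\frac{M_{n+1}\Delta}{(2n+1)A^3}
+\frac{3M_{n+2}\Delta^2}{(2n+1)(2n+3)A^5}-\dots
\end{equation}
The polynomial part is
\begin{align}
F_+={}&-\Big(\frac{68}5+\frac{248\ep}{15}\Big)\frac{A^3}x
+\Big(\frac{108}5+\frac{204\ep}5\Big)\frac{A\Delta}x
-\Big(8-\frac{8\ep}3\Big)A^2\nonumber\\
&-\Big(8-\frac{34\ep}3\Big)Ax+\Big(\frac{176}3+\frac{1144\ep}9\Big)\Delta
-\Big(\frac{168}5+\frac{3926\ep}{75}\Big)x^2 .
\end{align}
The three terms of the series all contribute to the coefficient of $\Delta^2/Ax$ in $F_-$:
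\begin{equation}
-\frac{364+888\ep}{15}-\frac{296+184\ep}{15}+\frac{276+200\ep}{15}
=-\frac{128}5-\frac{872\ep}{15}.
\end{equation}
This equals $16\eta Y_2$, as Eq.~(\ref{lim1}) requires.

\medskip\noindent{\it Reduction of the triangles.}
The following is the usual dimension shift relation. Measure $\vec k$ from the circumcenter of the momentum triangle. The barycentric coordinates of that point are $b_a=x_aA_a/2\Delta$, and the squared circumradius is $X/4\Delta$. Then
\begin{equation}
\sum_ab_aD_a=\xi^2+\vec k^2+\frac X{4\Delta}.
\end{equation}
The part of $\vec k$ in the plane of the triangle is $\vec k_\parallel=\frac12\sum_aD_a\nabla b_a$. In the bubble left by cancelling $D_a$, the average of $\vec k\cdot\nabla b_a$ is $b_a$. Under the integral, therefore, $\vec k_\parallel^2\to\frac12\sum_ab_aD_a$.

The remaining $d-1$ components of $\ell$ include $\xi$. Their rotational symmetry gives $\xi^{2n+2}\to\xi^{2n}\ell_\perp^2(2n+1)/(2n+d-1)$. Combining these relations,
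\begin{equation}
(2n+d-1)\,\Delta J_{n+1}=(2n+1)\Big[XJ_n-M_n\sum_ax_a^{n+1}A_aI(x_a)\Big].
\label{rec}
\end{equation}

At $\ep=0$ the coefficients of $J_0$ in $J_1$, $J_2$ and $J_3$ are $\rho/2$, $3\rho^2/8$ and $5\rho^3/16$. They vanish for $n<0$. This gives Eq.~(\ref{C}). Let $j_n$ be the coefficient of $I(x)$ in $J_n$, so that $j_0=0$. At $\ep=0$,
\begin{gather}
j_1=-\frac{xA}{2\Delta},\qquad
j_2=-\frac{xA}\Delta\Big(\frac{3\rho}8+\frac x4\Big),\qquad
j_3=-\frac{xA}\Delta\Big(\frac{5\rho^2}{16}+\frac{5\rho x}{24}+\frac{x^2}6\Big),\nonumber\\
j_{-1}=-\frac AX,\qquad
j_{-2}=-\frac A{3X}\Big(\frac1x+\frac2\rho\Big),\qquad
j_{-3}=-\frac A{15X}\Big(\frac3{x^2}+\frac4{x\rho}+\frac8{\rho^2}\Big).
\end{gather}
Then $B={\cal P}-\sum_kt_kj_{3-k}$ is Eq.~(\ref{B}).

At order $\ep$ we need only the sums $\bar j_n$ of the $j_n$ over the three channels. For $n=0,1,2$ the sums $\sum_ax_a^{n+1}A_a$ are $2\Delta$, $4s\Delta-3X$ and $6s^2\Delta-2\Delta^2-5sX$. With $e_2=s^2+\Delta$, for $n=-1,-2,-3$ they are $s$, $se_2/X-3$ and $se_2^2/X^2-(5s^2+\Delta)/X$. Equation (\ref{rec}) gives
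\begin{align}
\bar j_1&=-1+\tfrac\ep2,\qquad
\bar j_2=-\big(1-\tfrac{7\ep}{12}\big)s+\tfrac\ep8\rho,\nonumber\\
\bar j_3&=-\big(1-\tfrac{7\ep}{10}\big)\big(s^2-\tfrac13\Delta\big)
+\ep\big(\tfrac5{48}\rho^2+\tfrac1{24}s\rho\big),\nonumber\\
\bar j_{-1}&=-\frac{(1+\ep)s}X,\qquad
\bar j_{-2}=\frac1X-\frac{s\,[s^2+(3+\ep)\Delta]}{3X^2},\nonumber\\
\bar j_{-3}&=\frac{(1-\frac\ep3)s^2+(1-\frac{4\ep}{15})\Delta}{X^2}
-\frac s{X^3}\Big[\big(\tfrac15-\tfrac\ep{15}\big)s^4
+\big(\tfrac23-\tfrac\ep5\big)s^2\Delta+\Delta^2\Big].
\end{align}
The two contributions to $\sum_aB_a$ are
\begin{align}
\sum_kt_k\bar j_{3-k}={}&\big(58+\tfrac{2447\ep}{30}\big)s^2
-\big(\tfrac{58}3+\tfrac{173\ep}{30}\big)\Delta
+\ep\big(\tfrac5{24}\rho^2-\tfrac{11}{12}s\rho\big)\nonumber\\
&-\frac sX\Big[\big(\tfrac{68}5+\tfrac{248\ep}{15}\big)s^4
-\big(8+\tfrac{424\ep}{15}\big)s^2\Delta+\big(4+\tfrac{80\ep}3\big)\Delta^2\Big],\\
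\sum_a{\cal P}_a={}&\big(\tfrac{454}5+\tfrac{65303\ep}{450}\big)s^2
-\big(\tfrac{502}{15}+\tfrac{18077\ep}{450}\big)\Delta\nonumber\\
&-\frac sX\Big[\big(\tfrac{68}5+\tfrac{248\ep}{15}\big)s^4
-\big(8+\tfrac{364\ep}{15}\big)s^2\Delta
-\big(\tfrac{108}5+\tfrac{204\ep}5\big)\Delta^2\Big].
\end{align}
Their difference is
\begin{align}
\sum_aB_a={}&\frac{164}5s^2-\frac{212}{15}\Delta+\frac{128}5\frac{s\Delta^2}X\nonumber\\
&+\ep\Big[\frac{14299s^2-7741\Delta}{225}-\frac{4s^3\Delta}X
+\frac{1012}{15}\frac{s\Delta^2}X-\frac5{24}\rho^2+\frac{11}{12}s\rho\Big].
\label{sumB}
\end{align}
The first line is Eq.~(\ref{pole}). The term of order $\ep$ in Eq.~(\ref{Bus}) is $\frac{17648}{225}\Delta-\frac{992}{25}s\Delta^2/X$. Adding it to Eq.~(\ref{sumB}), we find
\begin{equation}
\sum_aB_a+B_{\rm us}=\Big(\frac{164}5+\frac{14299\ep}{225}\Big)(s^2+\Delta)-\frac\ep2\,{\cal R},
\end{equation}
with ${\cal R}$ as in Eq.~(\ref{R}). Multiplying by $-2/\ep+L_0$ and dropping the contact term gives Eq.~(\ref{main}).

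To test Eq.~(\ref{lim2}) away from collinear momenta, put $x_1=x_2=1$ and let $x_3\to0$. Then ${\cal C}$ and $B_3$ both tend to $-35/8$, while $\Phi\to2-\ln x_3$. The logarithms cancel, and Eqs.~(\ref{red}) and (\ref{sumB}) give
\begin{equation}
16\pi^2W\to\frac{164}5\Big(-\frac2\ep+L_0\Big)-\frac{25148}{225}.
\end{equation}
This agrees with Eq.~(\ref{lim2}), since $w_0(3d-5)/(d-1)=\frac{164}5+\frac{12574}{225}\ep$.

\medskip\noindent{\it The Poisson bracket.}
Let $V$ now be the total Newtonian potential. Let $e$ run over an orthonormal basis of traceless symmetric tensors, and put $\sigma_e=-\sum_a\vec r_a\cdot e\nabla_aV$. Then $e\cdot\ddot Q=2\sum_am_a\vec v_a\cdot e\vec v_a+2\sigma_e$, and
\begin{align}
\{e\cdot\ddot Q,e\cdot\dddot Q\}={}&\sum_a\frac{4|\nabla_a\sigma_e|^2-8\nabla_a\sigma_e\cdot e\nabla_aV}{m_a}\nonumber\\
&+\sum_{a,b}(e\vec v_a\cdot\nabla_a)
\big[16(e\vec v_b\cdot\nabla_b)V-8(\vec v_b\cdot\nabla_b)\sigma_e\big].
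\end{align}
For each pair, $\sigma_e=-2(\hat qe\hat q)V$ in momentum space. After the sum over $e$, the second line gives for each pair
\begin{equation}
-16\Big(\frac32-\frac2d\Big)(\vec q\cdot\vec v)^2V-8q^2v^2V .
\end{equation}
The last term is a contact term. Up to a total derivative, the first sums to $16(\frac32-\frac2d)\sum_a|\nabla_aV|^2/m_a$.

Now let body $a$ interact with bodies $b$ and $c$. In units of $8K^2\eta^2m_1m_2m_3A_a/x_bx_c$, the two terms of the first line contribute $A_a^2/x_bx_c-1/d$ and $1-1/d$. The second line contributes $3/2-2/d$. Using $A_a^2=x_bx_c-\Delta$ and summing over $a$,
\begin{equation}
\{\ddot Q_{ij},\dddot Q_{ij}\}\simeq\frac{8K^2\eta^2m_1m_2m_3}X
\Big[\Big(10-\frac8d\Big)\Delta-\frac{4s\Delta^2}X\Big].
\label{pb}
\end{equation}
The terms with $b=c$ are the coincidence limits in Eq.~(\ref{lag}). Substitution in Eq.~(\ref{us}) gives Eq.~(\ref{Bus}).

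\end{document}
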